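# Sharp bounds for the random generation of maximal subgroups of almost simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucchini, Marion and Tracey proved that every maximal subgroup $H$ of a finite almost simple group has a generating set of size five. We prove that five *random* elements generate $H$ with probability greater than $7/(20\,\zeta(4)^2\zeta(5))=0.28814\ldots$, and that this constant is optimal. We also find the optimal constant for every larger number of elements, and the optimal bound for the expected number of random elements needed to generate $H$.

## 1. Introduction

For a finite group $X$, let $d(X)$ be its minimal number of generators, and let $P_k(X)$ be the probability that $k$ independent uniform elements generate $X$. Let $\nu(X)$ be the least $k$ with $P_k(X)\ge 1/e$. Let $\tau(X)=\sum_{k\ge0}(1-P_k(X))$ be the expected number of random elements needed to generate $X$.

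Throughout, $G$ is a finite almost simple group with socle $G_0$, $H$ is a maximal subgroup of $G$, and $H_0=H\cap G_0$. The letter $r$ denotes a prime.

**Previous results.**

- Burness, Liebeck and Shalev [BLS] proved that $d(H)\le 6$. Using a theorem of Jaikin-Zapirain and Pyber, they also proved that $\nu(H)$ and $\tau(H)$ are bounded by an unspecified absolute constant.
- Lucchini, Marion and Tracey [LMT] proved the sharp bound $d(H)\le5$, that is, $P_5(H)>0$. They also gave a list of the cases with $d(H)\ge4$.
- Medina Capilla [MC] corrected that list, after finding a gap in the Aschbacher classes $\mathcal C_2$ and $\mathcal C_7$. The bound $5$ stands.

**New results.** We replace the inequality $P_5(H)>0$ by the optimal one. For $k\ge5$ put
$$\gamma_k=\prod_{i=0}^{4}(1-2^{i-k})\prod_{r\text{ odd}}(1-r^{-k})(1-r^{1-k})^2 .$$

**Theorem 1.** *For every integer $k\ge5$ we have $P_k(H)>\gamma_k$, and $\gamma_k$ is the infimum of $P_k(H)$ over all pairs $(G,H)$. In particular,*
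$$P_5(H)>\frac{7}{20\,\zeta(4)^2\,\zeta(5)}=0.28814\ldots$$

This determines the best constants in the random generation theorem of [BLS].

**Corollary 2.** *We have $\nu(H)\le 6$ and $\tau(H)<5+\sum_{k\ge5}(1-\gamma_k)=6.595\ldots$. Both bounds are best possible.*

We also show that $\max\{4,d(H)\}$ random elements always generate $H$ with probability bounded away from zero.

**Theorem 3.** *There is an absolute constant $\varepsilon>0$ such that $P_4(H)\ge\varepsilon$ whenever $d(H)\le4$. In contrast, $\inf\{P_3(H):d(H)\le3\}=0$.*

Like [LMT], we work with chief factors, and we rely on the classification of finite simple groups and on the published descriptions of their maximal subgroups. To bound $d(H)$, it is enough to bound the multiplicity of each chief factor. Here we must also bound the number of inequivalent factors. The only result we take from [LMT] is that $d(H)\le3$ when $G_0$ is sporadic or exceptional. The gap found in [MC] does not concern these cases.

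## 2. Chief factors and probabilities

A *normal section* of $X$ is a group $N=N_1/N_2$ with $N_1,N_2\trianglelefteq X$. An *essential factor* is a complemented abelian chief factor. Let $c_a(N)$ be the number of essential factors of order $a$ between $N_2$ and $N_1$ in a chief series of $X$. This number is independent of the series and is additive along normal series.

Write $\rho(X)=c_2(X)$. This is the rank of the largest elementary abelian $2$-quotient of $X$. We use three standard facts, often without comment.

- No essential factor lies in $\Phi(N)$. So a central product of quasisimple groups contains none, and a cyclic section contains at most one of each prime order and no others.
- If $N$ is abelian, the direct sum of its essential factors is a quotient module of $N$.
- An essential factor of prime order remains essential in any subgroup of $X$ containing it.

For a chief factor $A=N_1/N_2$, put
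$$w_k(A)=\sum_M|X:M|^{-k},$$
where $M$ runs over the maximal subgroups of $X$ that contain $N_2$ but not $N_1$.

**Lemma 2.1.** *$P_k(X/N_2)\ge P_k(X/N_1)(1-w_k(A))$, with equality if $A$ is abelian.*

*Proof.* Assume $N_2=1$. Fix the images of the $k$ elements in $X/A$, and suppose that these images generate $X/A$. The elements fail to generate $X$ exactly when they all lie in some maximal subgroup $M$ with $MA=X$. For each $M$ this has probability $|X:M|^{-k}$. If $A$ is abelian, these $M$ are complements, so the events are disjoint. ∎

Let $A$ be essential of order $a$, and put $u=|\mathrm{End}_X(A)|$. Let $j$ be the number of essential factors above $A$ that are isomorphic to $A$ as modules. Then $w_k(A)=\kappa(A)a^{-k}$, where $\kappa(A)$ is the number of complements. By [Ga, AG],
$$\kappa(A)=a^{\theta}\,u^{j}\,|H^1(X/C_X(A),A)|,\qquad |H^1(X/C_X(A),A)|\le a/u .\tag{1}$$
Here $\theta=0$ if $A$ is central, and $\theta=1$ otherwise.

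In particular, a factor of prime order $r$ has $r^{j+\theta}$ complements. So the factors of order $2$ contribute exactly $\pi_k(\rho(X))$ to $\prod_A(1-w_k(A))$, where
$$\pi_k(d)=\prod_{i=0}^{d-1}(1-2^{i-k}).$$

## 3. Nonabelian chief factors

For an almost simple group $L$, let $z(L)=\sum|L:M|^{-5}$, summed over the core-free maximal subgroups $M$. For a simple group $S$, let $\mu(S)$ be the least index of a proper subgroup. The first lemma follows the standard analysis of [AS].

**Lemma 3.1.** *Suppose that $X$ has at most four nonabelian chief factors. Let $A=S_1\times\dots\times S_t\cong S^t$ be one of them, and put $L=N_X(S_1)/C_X(S_1)$. Then*
$$w_5(A)\le z(L)+4|S|^{-2},$$
*and every subgroup counted has index at least $\mu(S)$.*

*Proof.* We may assume that $A$ is minimal normal. Let $M$ be maximal with $MA=X$. Then $M$ permutes the $S_i$ transitively, and the image $R$ of $N_M(S_1)$ in $L$ satisfies $RS=L$. If $M\cap A\ne1$, then $M=N_X(M\cap A)$. Let $K$ be the projection of $M\cap A$ to $S_1=S$.

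*Case $1<K<S$.* The $M$-conjugates of any $R$-invariant subgroup of $S_1$ form an $M$-invariant direct product. By maximality, $M\cap A$ is the product of the $t$ conjugates of $K$, and $K$ is maximal among the proper $R$-invariant subgroups of $S$. Hence $R$ is a core-free maximal subgroup of $L$, with $R\cap S=K$.

Since $MA=X$, the $S$-class of $K$ determines the $A$-class of $M\cap A$, and hence the class of $M$. This class contributes $|S:K|^{-4t}$. The total is at most $z(L)$.

*Case $K=S$.* Here $M\cap A$ is a product of $b\le t/2$ diagonal subgroups, supported on an $X$-invariant partition of the factors. The index of $M$ is $|S|^{t-b}$. There are at most $2^{t-1}$ such partitions. For each there are at most $|\mathrm{Aut}\,S|^{t-b}\le|S|^{2(t-b)}$ such products. The total is at most $2^{t-1}|S|^{-3t/2}\le 2|S|^{-3}$.

*Case $K=1$.* Now $M$ is a complement, and $R$ normalises no proper nontrivial subgroup of $S$.

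Suppose $R\cap S=1$. Then $R\neq1$ is soluble, by the Schreier conjecture. A minimal normal subgroup of $R$ has trivial centraliser in $S$. It therefore acts coprimely and normalises a unique Sylow $2$-subgroup of $S$. That subgroup is $R$-invariant, a contradiction. Hence $R=L$.

Thus $M$ determines an epimorphism from $Y=N_X(S_1)/A$ onto $L$. By the nonabelian Shapiro lemma [AS], complements that give the same epimorphism are conjugate under $A$. The kernel of such an epimorphism is the centraliser of a nonabelian chief factor of $Y$, and each kernel occurs at most $|\mathrm{Aut}\,L|\le|S|^2$ times.

The group $Y$ has index $t$ in $X/A$. So it has at most $3t$ nonabelian chief factors inside its core, and at most $\log_{60}((t-1)!)$ above its core. This is at most $3t^2$ in all. The total is at most $3t^2|S|^{2-4t}\le3|S|^{-2}$. ∎

The next lemma lets Theorem 1 supply its own estimate for $z(L)$, by induction. Write $P_k(L,S)=P_k(L)/P_k(L/S)$. We use three known results.

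- If $g_1,\dots,g_k$ generate $L$ modulo $S$, and the $s_i\in S$ are independent and uniform, then $g_1s_1,\dots,g_ks_k$ generate $L$ with probability $P_k(L,S)$. This holds for any normal subgroup of any finite group [Ga].
- If $L$ is almost simple with socle $S$, then $d(L)=\max\{2,d(L/S)\}\le3$ [DL1].
- If also $d(L)=2$, then $P_2(L,S)>9/10$, except for a short explicit list of small groups [MQR]. Their socles are alternating groups of degree at most $11$, $M_{11}$, $M_{12}$ and a few small classical groups, all treated in the Atlas [At].

**Lemma 3.2.** *Let $L$ be almost simple with socle $S$. If $P_5(M)>0.288$ for all maximal subgroups $M$ of $L$, then $z(L)+4|S|^{-2}<0.036$.*

*Proof.* Suppose that $S$ occurs in the list of exceptions. By [At], $L$ has at most $20$ classes of core-free maximal subgroups. So $z(L)\le20\cdot5^{-4}=0.032$.

Otherwise, choose $g_1,g_2,g_3$ generating $L$ modulo $S$, and put $g_4=g_5=1$. The elements $g_is_i$ generate $L$ if the first two, or the last two, generate a subgroup containing $S$. These two events are independent, and each has probability greater than $9/10$. So $1-P_5(L,S)<0.01$.

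The sum $\sum_M P_5(M)|L:M|^{-5}$ over core-free maximal subgroups $M$ is the probability that five random elements generate one of them. This probability is at most $1-P_5(L,S)$. Hence $z(L)<0.01/0.288<0.0348$.

In both cases the lemma follows from $|S|\ge60$. ∎

## 4. The structure proposition

Call $X$ **tame** if the following conditions hold.

- **(T1)** $X$ has at most four nonabelian chief factors.
- **(T2)** $c_a(X)\le3$ whenever $a$ is not prime.
- **(T3)** $c_r(X)\le4$ for odd $r$. No four essential factors of order $3$ are isomorphic and noncentral. For $r\ge5$, no three of order $r$ are isomorphic and noncentral, and no four are central.

Let $n_r(X)$ be the number of essential factors that are $r$-groups of order greater than $2$. Call $X$ **sparse** if $d(X)\le3$, $X$ has at most three nonabelian chief factors, and
$$n_2(X)\le23,\qquad n_3(X)\le23,\qquad n_r(X)\le11\quad(r\ge5).$$

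The following proposition is proved in Section 6.

**Proposition 4.1.** *One of the following holds.*

**(A)** *$H$ is sparse.*

**(B)** *$H$ is tame and $\rho(H)\le4$.*

**(C)** *$\rho(H)=5$, and $G_0$ is linear or orthogonal over $\mathbb F_q$, where $q=p^f$ with $p$ odd and $f$ even. Moreover:*

- *$H$ has at most four nonabelian chief factors. Their simple factors are composition factors of linear or orthogonal groups over $\mathbb F_q$.*
- *All essential factors have prime order.*
- *There is $H_1\trianglelefteq H$ such that, for each odd $r$, the quotient $H/H_1$ has at most one essential factor of order $r$, which is central. The subgroup $H_1$ contains at most two, which are non-isomorphic, and it contains none if $r=p$.*

**Lemma 4.2.** *Let $X$ be sparse, or tame with $\rho(X)\le4$. Suppose that $w_5(A)<0.036$ for every nonabelian chief factor $A$. Then $P_k(X)\ge\pi_k(5)$ for all $k\ge5$.*

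*Proof.* Let $\Sigma_k$ be the sum of $w_k(A)$ over the chief factors of order greater than $2$. Then $\Sigma_k\le3^{5-k}\Sigma_5$. We use the estimates
$$\sum_{r\ge5}(r^{-3}+r^{-4})<0.015,\qquad \sum_a a^{-2}<0.0995,\qquad\sum_a a^{-3}<0.0194,$$
where $a$ runs over the non-prime prime powers.

*Tame groups.* By (1), the essential factors of a given order have in total at most:

- $42$ complements, for order $3$;
- $2r^2+2r$ complements, for prime order $r\ge5$;
- $a^2/2+a^2+a^3$ complements, for non-prime order $a$.

Hence
$$\Sigma_5<\tfrac{42}{243}+0.03+0.0995+0.0291+4(0.036)<\tfrac12 .$$
So $\Sigma_k\le2^{4-k}$, and Lemma 2.1 gives $P_k(X)\ge\pi_k(4)(1-2^{4-k})=\pi_k(5)$.

*Sparse groups.* Since $\rho(X)\le3$, it suffices to show that
$$\prod_{|A|>2}(1-w_k(A))\ge(1-2^{3-k})(1-2^{4-k}).\tag{2}$$
For an essential factor $A$ of order $a$, the number $\kappa(A)$ is a power of $u$. It is less than $a^3$, because $P_3(X)>0$. Thus
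$$\kappa(A)\le a^3/u.\tag{3}$$

Within one isomorphism class of order $4$, the successive values of $\kappa$ form an initial segment of $4,8,16,32$ or of $4,16$. Their mean is at most $15$. Larger $2$-factors have $w_5\le1/128$.

Within a class of odd prime order $r$, the values form an initial segment of $r,r^2$ or of $1,r,r^2$. Their mean is at most $(r+r^2)/2$. Larger $r$-factors have $w_5\le r^{-5}$.

The free group of rank $3$ has $97$ subgroups of index $3$. So if $c_3(X)=x$, the essential $3$-factors contribute at most
$$\frac{\min\{6x,97\}+23-x}{243}\le\frac{103}{243}.$$
The abelian factors therefore contribute to $\Sigma_5$ at most
$$\tfrac{23\cdot15}{1024}+\tfrac{103}{243}+11(0.0075)<0.844 .$$
The nonabelian factors contribute less than $0.108$.

By (3), each abelian term $w$ is at most $1/27$, so $1-w\ge e^{-1.02w}$. For $k=5$, the left side of (2) is thus at least
$$0.892\,e^{-1.02\cdot0.844}>0.377>\tfrac38 .$$
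For $k\ge6$, (2) follows from
$$\Sigma_k<0.32\cdot3^{6-k}<\tfrac{11}{32}\,2^{6-k}\le1-(1-2^{3-k})(1-2^{4-k}).\qquad∎$$

## 5. Proofs of the main results

### The lower bound in Theorem 1

We use induction on $|G|$. The groups $L$ that Lemma 3.1 attaches to $H$ are smaller than $G$, and $\gamma_5>0.288$. So Lemmas 3.1 and 3.2 give $w_5(A)<0.036$ for every nonabelian chief factor $A$ of $H$. In cases (A) and (B) of Proposition 4.1, Lemma 4.2 gives $P_k(H)\ge\pi_k(5)>\gamma_k$.

Consider case (C). By (1), the factors of order $2$ contribute $\pi_k(5)$. Those of odd order $r\ne p$ contribute at least $(1-r^{-k})(1-r^{1-k})^2$. Those of order $p$ contribute at least $1-p^{-k}$. Hence
$$P_k(H)\ge\gamma_k\,(1-p^{1-k})^{-2}\Big(1-\sum_{A\text{ nonabelian}}w_k(A)\Big).$$
It suffices to show that the last sum is at most $p^{1-k}$.

Let $A=S^t$ be a nonabelian chief factor. Then $S$ is classical, with natural module of dimension $m\ge2$ over a field of order $q'\in\{q,q^2\}$. Unless $S=\mathrm L_2(9)$, we have $\mu(S)\ge q'^{\,m/2}$ [KL, Table 5.2.A]. By Häsä [Ha, Theorem 1.1], $L$ has fewer than $2m^{5.2}+m\log_2\log_2q'$ classes of core-free maximal subgroups. Therefore
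$$z(L)\le(2m^{5.2}+m\log_2\log_2q')\,q'^{-2m}\le q^{-2}/5 .$$
The last inequality holds because either $m\ge3$ and $q'\ge9$, or $m=2$ and $q'\ge25$. For $S=\mathrm L_2(9)$, the Atlas gives
$$z(L)\le2\cdot6^{-4}+10^{-4}+2\cdot15^{-4}<9^{-2}/5 .$$

Since $|S|\ge40q$, Lemma 3.1 gives $w_5(A)\le q^{-2}/4\le p^{-4}/4$. Since $\mu(S)>p$, it follows that $w_k(A)\le p^{1-k}/4$. There are at most four such factors, so the bound follows. ∎

### Sharpness, and Corollary 2

Let $N$ be the product of the odd primes up to $x$, where $x\ge5$. Choose a prime $p\equiv1\pmod{4N}$, and put $m=2N$ and $q=p^{2N}$. Let $\phi$ be the entrywise $p$-th power map and $\iota$ the inverse transpose. Let $G$ be the quotient by scalars of
$$\{g\in \mathrm{GL}_{2m}(q):\det g\text{ is a square}\}\rtimes\langle\phi,\iota\rangle .$$
Put
$$B=\{(g_1,g_2)\in\mathrm{GL}_m(q)^2:\det g_1\det g_2\text{ is a square}\},$$
and let $s$ be the permutation matrix interchanging the two blocks. Let $H$ be the image of $B\rtimes\langle s,\phi,\iota\rangle$ in $G$. Then $HG_0=G$. The subgroup $H_0$ has type $\mathrm{GL}_m(q)\wr S_2$ and is maximal in $G_0$ [KL, Table 3.5.A]. So $H$ is maximal in $G$.

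Fix a generator $\omega$ of $\mathbb F_q^\times$, and write $\det g_1=\omega^i$ and $\det g_2=\omega^j$. The map
$$(g_1,g_2)\longmapsto\Big(\frac{i+j}2,\frac{i-j}2\Big)\bmod 2N$$
is a well-defined epimorphism $B\to(\mathbb Z/2N)^2$, and it kills the scalars. On its image, $s$ acts as $\mathrm{diag}(1,-1)$, $\iota$ acts as $-1$, and $\phi$ acts trivially.

Hence $H$ maps onto $D\times D\times C_{2N}$, where $D$ is dihedral of order $4N$. By Lemma 2.1 and (1), for $k\ge5$,
$$P_k(H)\le\pi_k(5)\prod_{r\mid N}(1-r^{-k})(1-r^{1-k})^2 .$$
The right side decreases to $\gamma_k$ as $x\to\infty$. This completes the proof of Theorem 1.

The upper bounds in Corollary 2 follow from Theorem 1, since $\gamma_6=0.58\ldots>1/e$. The groups just constructed have $P_k(H)=0$ for $k\le4$ and $P_5(H)<1/e$. So $\nu(H)=6$ for these groups, and $\tau(H)$ tends to the stated bound as $x\to\infty$. ∎

### Proof of Theorem 3

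If $d(H)\le4$, then $H$ is sparse or tame. The sum of $w_4(A)$ over the abelian chief factors is bounded by an absolute constant $C$. For tame groups this follows from the counts of complements in Lemma 4.2, since $\sum 1/a$ converges over the non-prime prime powers. For sparse groups, (3) gives $w_4(A)\le r^{-2}$ for each of the boundedly many essential $r$-factors.

Each nonzero term $w_4(A)$ is a power of a prime, and it is less than $1$ because $P_4(H)>0$. So it is at most $1/2$. The abelian factors therefore contribute at least $4^{-C}$ to $P_4(H)$.

Let $A$ be one of the at most four nonabelian chief factors. The core of a subgroup counted by $w_4(A)$ is $C_H(A)\cap C_H(A')$, for some nonabelian chief factor $A'$, possibly $A$ itself. So there are at most four possible cores.

By [LPS], a finite group has at most $cn^{3/2}$ core-free maximal subgroups of index $n$, where $c$ is absolute. Hence
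$$w_4(A)\le4c\sum_{n:\ n!\ge|A|}n^{-5/2},$$
which is at most $1/2$ once $|A|$ exceeds an absolute constant. For smaller $A$, the conditional probability of generation is positive, and by [Ga] it is then at least $|A|^{-4}$. This proves the first assertion.

For the second, keep $N$ and $p$ as above. Let $H$ be the stabiliser of an $N$-space in $\mathrm{P\Gamma L}_{3N}(p^N)$. The two determinants and the field automorphism give an epimorphism $H\to C_N^3$. So $P_3(H)\le\prod_{r\mid N}(1-1/r)$, which tends to $0$.

It remains to check that $d(H)\le3$. Otherwise, by [DL2, LM], $H$ has a quotient needing at least four generators that is a crown-based power of length at least $2$. The unipotent radical and the two nonabelian chief factors each occur only once, so this quotient would be soluble. But the largest soluble quotient of $H$ is generated by two diagonal matrices and $\phi$. ∎

## 6. Proof of Proposition 4.1

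### 6.1 Preliminaries

Let $T$ be nonabelian simple. Then $\mathrm{Out}(T)$ either has a normal series with at most three cyclic factors, one of order at most $2$ if there are three, or it embeds in $S_4\times C_f$. So every subgroup $Y\le\mathrm{Out}(T)$ satisfies
$$c_2(Y)\le3,\qquad c_4(Y)\le1,\qquad c_r(Y)\le2\quad(r\text{ odd}),\tag{4}$$
and has no other essential factors.

Thus (B) holds if $H$ is almost simple or if $H_0$ is nonabelian simple. We exclude these cases from now on. In particular $H/H_0\cong G/G_0$.

A *small group* is a central quotient of $\mathrm{SL}_2(2)$, $\mathrm{SL}_2(3)$, $\mathrm{SU}_3(2)$ or $\mathrm{Sp}_4(2)$. Their non-Frattini abelian chief factors have orders, respectively,
$$(3,2),\qquad(4,3),\qquad(9,2,2),\qquad(2).\tag{5}$$
A *component* is a quasisimple or small group.

Suppose that a normal section $E$ is a central product of components that are permuted by the ambient group. Its essential factors are then direct sums of factors from (5). So each small component accounts for at most $1$ in $n_2$ and at most $1$ in $n_3$, and for nothing in $n_r$ for $r\ge5$.

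Let $Q$ be the unipotent radical of a parabolic subgroup of a group of Lie type in characteristic $p$. By [ABS], $Q/Q'$ is a sum of irreducible modules for the Levi factor, one for each deleted node (or orbit of nodes, for twisted groups). The possible exceptions are the *special* cases: types $B$, $C$, $F_4$ with $p=2$, and type $G_2$ with $p\le3$.

### 6.2 Sporadic and exceptional socles

Here $d(H)\le3$ by [LMT, Theorem 1]. We show that $H$ is sparse.

If $G_0$ is sporadic or the Tits group, then $|G|_2\le2^{46}$, $|G|_3\le3^{20}$, and $|G|_r\le r^9$ for $r\ge5$. This gives the bounds on $n_r(H)$. By the lists in [At, Wi], $H$ has at most three nonabelian composition factors.

Let $G_0$ be any other exceptional group, and put $H_1=H\cap\mathrm{Inndiag}(G_0)$. Then $H/H_1$ is abelian with cyclic odd part. The possibilities for $H$ are given in [LS, Theorem 2], [LSS, Tables 5.1 and 5.2] and [CLSS]. Each has at most three nonabelian chief factors, and each has one of the following three forms.

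*(i) Exotic local subgroups.* Here $H_1$ is one of
$$2^3.\mathrm{SL}_3(2),\quad 3^3.\mathrm{SL}_3(3),\quad 3^{3+3}.\mathrm{SL}_3(3),\quad 5^3.\mathrm{SL}_3(5),\quad 2^{5+10}.\mathrm{SL}_5(2).$$
The bounds on $n_r(H)$ are immediate.

*(ii) Other non-parabolic subgroups.* There is a normal series $1\le E\le F\le H_1$ in which $E$ is a central product of at most eight components, $F/E$ is abelian of rank at most $8$, and $|H_1/F|$ divides $|W(E_8)|=2^{14}3^55^27$. Hence
$$n_2\le8+4+7,\qquad n_3\le8+8+5+1,\qquad n_r\le8+2+1\quad(r\ge5).$$

*(iii) Parabolic subgroups.* The group $H_1/Q$ is a central product of at most three components, extended by an abelian $p'$-group of rank at most $8$. Outside the special cases, $Q$ contains at most two essential factors, and the bounds follow.

In the special cases, $Q$ has a series whose factors have order $q$ and are irreducible under a Cartan subgroup. There are at most $6$ factors if $p=3$, and at most $22$ if $p=2$. For $p=2$, the Levi factor has at most two small components, each $\mathrm{SL}_2(2)$ or $\mathrm{Sp}_4(2)$. So $H/Q$ adds at most $1$ to $n_2$. Again the bounds follow.

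### 6.3 Wreath products

For a space $W$ with a zero, unitary, symplectic or quadratic form, we use the notation $\Omega(W)\le I(W)\le\Delta(W)$ of [KL]. Thus $I(W)$ is the isometry group and $\Delta(W)$ is the similarity group.

Let $R$ be a symmetric group, a group $I(W)$, or a group $\mathrm P\Delta(W)$ with $\Omega(W)'$ quasisimple. By [KL, Chapter 2], $R/R'$ is cyclic or, for orthogonal $W$, possibly $C_2^2$. Also $R'$ is cyclic, or a central product of at most two quasisimple groups, or one of
$$A_4,\quad Q_8,\quad \mathrm{SL}_2(3),\quad \mathrm{SU}_3(2),\quad 3^2{:}2,\quad \mathrm{SL}_2(3)\circ\mathrm{SL}_2(3).$$

**Lemma 6.1.** *Let $t\ge3$ and $K=(R\wr S_t)'$. Suppose that $X$ contains $K$, normalises $R\wr S_t$, and permutes the $t$ copies of $R$. Then:*

1. *$K$ is generated by elements of order $3$, and contains at most three nonabelian chief factors of $X$;*
2. *$c_a(K)\le3$ for non-prime $a$;*
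3. *$c_r(K)\le2$ for odd $r$, and if $r\ge5$ these factors are non-isomorphic.*

*Proof.* The group $K$ is the normal closure of $A_t$, so it is generated by elements of order $3$. We have $K=B\rtimes A_t$, where
$$B=\{(x_1,\dots,x_t):x_1\cdots x_t\in R'\}.$$
The group $B$ projects onto any two coordinates, and $B'=(R')^t$.

A chief series of $N_X(R_1)$ through the first copy $R_1'$ of $R'$ gives an $X$-invariant series of $B'$ with factors $U^t$. At most two of the $U$ are nonabelian, and for these $U^t$ is a chief factor. This gives assertion 1.

Suppose that $U$ is abelian. If $R$ centralises $U$, then $U^t$ is a central section of $B$ inside $B'$, so it is a Frattini section. Otherwise, by Clifford's theorem, $U$ has no trivial $R$-composition factor. The $t$ copies of $U$ then have no $B$-composition factor in common, so $U^t$ is a chief factor of $X$.

The list for $R'$ now shows that $B'$ contains at most two essential $r$-factors for each $r$. They have non-prime order, and this order is at least $4^t$ if $r=2$.

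Let $D_r$ be the sum-zero submodule of $\mathbb F_r^t$. As an $A_t$-module, the largest elementary abelian $r$-quotient of $B/B'$ is at most one copy of $D_r$ for odd $r$, and at most two copies for $r=2$.

If $t=3$ and $r\equiv1\pmod 3$, then $D_r$ is a sum of two non-isomorphic lines. In all other cases $D_r$ has a unique simple quotient, which is a line only for $t=r=3$. So, apart from that pair of lines, $B/B'$ contains at most one essential $r$-factor for odd $r$. It contains at most two essential $2$-factors, each of order at most $4^{t-1}$.

Finally, $A_t$ contributes at most one factor of order $3$ and one of order $4$. Adding these counts proves assertions 2 and 3. ∎

### 6.4 Alternating socles

We regard $A_6$ as $\mathrm L_2(9)$, so here $G=A_n$ or $S_n$. We check (B) in each case of the O'Nan–Scott theorem.

- Suppose that $H$ is intransitive, or has type $S_l\wr S_2$. Then $H$ is a product of two alternating groups extended by a subgroup of $D_8$. So $c_a(H)\le2$ for all $a$.
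- Suppose that $H$ is affine. Then $H=p^d{:}Y$ with $\mathrm{SL}_d(p)\le Y\le\mathrm{GL}_d(p)$. Again $c_a(H)\le2$ for all $a$.
- Suppose that $H$ has type $S_l\wr S_t$ with $t\ge3$. Then Lemma 6.1 applies, and $|H/K|$ divides $4$.
- Suppose that $H$ is diagonal. Then $H/T^l$ is a subgroup of $\mathrm{Out}(T)\times S_l$ containing $A_l$. By (4), $c_2\le4$, $c_3\le3$, and $c_a\le2$ for all other $a$.

In each case (T1) is clear.

### 6.5 Classical socles

Let $G_0$ be classical over $\mathbb F_q$, where $q=p^f$, with natural module $V$ of dimension $n$. As in [KL], the cases are called L, U, S and O. Using exceptional isomorphisms, we assume that $n\ge3,4,7$ in cases U, S, O respectively, and that $G_0\ne\mathrm L_3(2),\mathrm{Sp}_4(2)'$.

Groups involving triality or a graph automorphism of $\mathrm{Sp}_4(2^f)$ are treated in §6.6. For all others, Aschbacher's theorem places $H$ in one of the classes $\mathcal C_1,\dots,\mathcal C_8$. We take their structure from [KL, Chapter 4].

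Let $H_1$ be the subgroup of $H$ induced by linear maps of $V$. In class $\mathcal C_3$, we require linearity over the extension field. Then $H/H_1$ is cyclic or, in case L, a subgroup of (cyclic)$\times C_2$. So (T3) follows from:

$(*)$ For odd $r$ we have $c_r(H_1)\le3$, and if $r\ge5$ then no three of these factors are isomorphic.

#### Class $\mathcal C_6$

Here $H_1=r^{2m}.Y$, where $r^{2m}$ is a chief factor. The group $Y$ is $C_3$, $S_3$, $Q_8$ or $\mathrm{SL}_2(3)$, or it has a quasisimple subgroup of index at most $2$. So $c_a(H_1)\le2$ for all $a$, and (B) holds.

#### Classes $\mathcal C_2$ and $\mathcal C_7$ with $t\ge3$ factors

Let $W$ be one of the factors. Apply Lemma 6.1 with $R=I(W)$ in $\mathcal C_2$, before factoring out scalars, and with $R=\mathrm P\Delta(W)$ in $\mathcal C_7$. The image $\bar K$ of $K$ lies in $G_0$, because $\mathrm P\Delta(V)/G_0$ is abelian or a $2$-group.

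The group $H_1/\bar K$ is a section of $R/R'\times C_2$. In $\mathcal C_2$, in cases S and O with $q$ odd, it may be extended by a further factor of order $2$. The $H$-chief factors of $H_1/\bar K$ have prime order, and its odd part is cyclic. So (T1), (T2) and $(*)$ hold.

We also have $\rho(H)=\rho(H/\bar K)$. Counting cyclic factors gives $\rho(H)\le4$, except in $\mathcal C_2$ in case O with $q$ odd. In that case, the determinant and spinor norm embed $R/R'$ in $I(V)/\Omega(V)$. So $|H_0:\bar K|\le2$, and (4) gives $\rho(H)\le1+3$. Thus (B) holds.

#### The remaining types

From now on, if $W$ is an orthogonal plane, we redefine $\Omega(W)=1$. A *block* on $W$ is a central quotient of a group between $\Omega(W)$ and $I(W)$, or a group between $\mathrm P\Omega(W)$ and $\mathrm P\Delta(W)$.

By [KL, §2.9], $\Omega(W)$ is a central product of at most two components, with two only for $W$ of type $\mathrm O_4^+$. The quotient of a block by its components is cyclic if $W$ is not orthogonal. If $W$ is orthogonal, this quotient is a section of a dihedral group, and it is a section of $D_8$ unless $W$ is a plane.

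Let $Q$ be the unipotent radical if $H$ is parabolic, and let $Q=1$ otherwise. The stabiliser of a nonsingular point in case O with $q$ even has $H_0=\mathrm{Sp}_{n-2}(q)$, and was covered in §6.1. The other types are as follows.

| Row | Type | Successive factors of $H_1/Q$ |
|---|---|---|
| (a) | $\mathcal C_1$ other than $P_{m,n-m}$; $\mathcal C_4$ | two blocks |
| (b) | $P_{m,n-m}$ in case L | three linear blocks |
| (c) | $\mathcal C_2$ or $\mathcal C_7$ with $t=2$ | two blocks, forming a subgroup $H_2$; then $H_1/H_2$, of order at most $2$, interchanging the two factors of $V$ |
| (d) | $\mathcal C_3$ | a cyclic group and one block |
| (e) | $\mathcal C_5$, $\mathcal C_8$ | one block |

For the stabiliser of a totally singular subspace $U$, the blocks are on $U$ (with the zero form) and on $U^\perp/U$, or on $V/U$ in case L. If $U^\perp=U$, and for the type $\mathrm{GL}_{n/2}.2$ in row (c), the second block is replaced by a group of order at most $(2,q-1)$. In case L, all blocks in rows (a)–(d) are linear. Two orthogonal blocks occur only in case O.

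Let $E/Q$ be the product of all the components. There are at most four of them, so (T1) holds.

The group $H/E$ is supersoluble. Indeed, the quotient of each block by its components has an invariant series with cyclic factors, and $H$ can at worst interchange two such series. On the odd parts, it acts by power maps and by this interchange.

The group $Q$ contains at most two essential factors of any given order. This follows from [ABS], except in case S with $p=2$. There $Q$ has at most three chief factors, of orders $q^{m(n-2m)}$, $q^{m(m-1)/2}$ and $q^m$, and the first and last orders differ.

Essential factors of prime order occur in $Q$ in only two situations. One is a Borel subgroup of $\mathrm L_2(p)$ or $\mathrm L_3(p)$, with $p$ odd, where $H_1/Q$ is a $p'$-group. The other is in $\mathrm{Sp}_n(2)$, where there is at most one.

**An observation on row (b).** The group $H_1/E$ is a quotient of a determinant group
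$$\Lambda=\{(x,y,z)\in(\mathbb F_q^\times)^3:xyz\in J\},\qquad J\le\mathbb F_q^\times .$$
Some element of $H$ involves the graph automorphism, and acts by $(x,y,z)\mapsto(z,y,x)^{-p^i}$. Apply it to $(\omega,\omega^{-1},1)$, where $\omega$ generates $\mathbb F_q^\times$. We see that it is non-scalar on $\Lambda/\Lambda^r$ for every $r\mid q-1$. So $H_1/E$ does not contain three isomorphic essential factors. In particular, $c_2(H_1/E)\le2$.

**Proof of (T2).** Essential factors of non-prime order lie in $E$. There are at most three small components, except for the type $\mathrm O_4^+(q)\wr S_2$ with $q\le3$. Apart from that type, (5) gives (T2), unless $Q\ne1$ and $a$ is a power of $p$.

In that situation, the $p$-factors from (5) have total order at most $p^3$. So $c_a(E/Q)\le1$, and $c_a(H)\le3$.

For the type $\mathrm O_4^+(q)\wr S_2$, the $r$-factors from (5) have total order $r^4$, except when $r=2$ and $q=3$. In that case they are four non-isomorphic modules, which $H_0$ interchanges in pairs. So $c_a(H)\le2$ for every non-prime $a$.

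**Proof of (T3).** For odd $r$, a block contributes at most $1$ to $c_r$. The only exceptions are blocks of type $\mathrm U_2(2)$, $\mathrm O_4^+(2)$ or $\mathrm O_4^+(3)$, which contribute at most $2$ to $c_3$. With the remarks on $Q$ and on row (b), this proves $(*)$ unless there are two exceptional blocks.

Two exceptional blocks occur only in row (c), in class $\mathcal C_2$. Then $H/H_1$ is a $2$-group and $c_3(H)\le4$. The group $H_0$ interchanges the two summands, so it acts non-scalarly on the elementary abelian $3$-section of $E$. Hence four essential factors of order $3$ cannot all be isomorphic.

Thus $H$ is tame. It remains to bound $\rho(H)$.

**The value of $\rho(H)$ for $p=2$.** A block contributes at most $1$ to $c_2$, except that the types $\mathrm U_3(2)$ and $\mathrm O_4^+(2)$ contribute at most $2$. A linear block contributes only if it is $\mathrm{GL}_2(2)$.

In case L, either $c_2(H_1)\le2$, or $q=2$, $c_2(H_1)\le3$ and $|H/H_1|\le2$. So $\rho(H)\le4$.

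In the other cases $H/H_1$ is cyclic. We have $c_2(H_1)\le3$, and hence $\rho(H)\le4$, except possibly for the following two types.

- For $\mathrm{GU}_3(2)\wr S_2$, the two sections $C_2^2$ are interchanged. Together they contribute at most $2$, so again $c_2(H_1)\le3$.
- For $\mathrm O_4^+(2)\wr S_2$, we have $H/O_3(H)\le D_8\wr C_2$. The base group has a series with three factors $C_2\times C_2$, whose coordinates $H$ interchanges. Any submodule of such a factor contributes at most $1$. So $\rho(H)\le3+1$.

Hence (B) holds when $p=2$.

**The value of $\rho(H)$ for $p$ odd.** Now $c_2(E)=0$. A block contributes at most $1$, or at most $2$ if it is orthogonal. Add the contributions in each row to that of $H/H_1$, using the observation in row (b). This gives $\rho(H)\le4$, except possibly in three cases:

1. row (a) with two orthogonal blocks, where $c_2(H_1)\le4$;
2. row (c) with two orthogonal blocks;
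3. row (c) in case L, where $c_2(H_1)\le3$.

In case 2 we also have $c_2(H_1)\le4$. This is clear if $H_1=H_2$. Otherwise, the spinor norms, determinants and multipliers give a series of $H_2/E$ with three factors. Each factor has order at most $2$, or is $C_2\times C_2$ with the coordinates interchanged. So each contributes at most $1$, and $H_1/H_2$ contributes $1$.

Hence $\rho(H)\le5$ in all three cases. Suppose that $\rho(H)=5$. Then $f$ is even, and in case 3 we have $H_1\ne H_2$. So $q\ge9$, $Q=1$, and there are no small components. All essential factors therefore lie in the supersoluble group $H/E$. Also $H_1/E$ is a $p'$-group.

In cases 1 and 2, at most one of the spaces is a plane, so $c_r(H_1)\le1$ for odd $r$. In case 3, the $r$-part of $H_2/E$ is the product of two cyclic groups, on which the interchange acts as $+1$ and $-1$. So there are at most two essential factors of order $r$ in $H_1$, and they are non-isomorphic. Thus (C) holds.

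### 6.6 Exceptional graph automorphisms

**The groups $\mathrm{Sp}_4(q)$ with $q=2^f\ge4$.** Here $G/G_0$ is cyclic. By [BHR, Table 8.14], $H_0$ is one of
$$[q^4]{:}C_{q-1}^2,\quad C_{q\pm1}^2{:}D_8,\quad C_{q^2+1}{:}4,\quad \mathrm{Sp}_4(q_0),\quad \mathrm{Sz}(q).$$
In the first case, the Frattini quotient of $[q^4]$ is the sum of the two simple root groups, each irreducible under the torus. So $c_a(H_0)\le2$ for all $a$ in every case, and (B) holds.

**The groups $\mathrm P\Omega_8^+(q)$ with triality.** The group $G/G_0$ lies in $S_4\times C_f$, or in $S_3\times C_f$ if $q$ is even. Its projection to the first factor has order divisible by $3$. So its essential factors are at most the following:

- two of order $2$;
- two of order $3$, at most one of them noncentral;
- one of order $4$, and only if $q$ is odd;
- one central factor of each prime order $r\ge5$.

It therefore suffices to check (T1) and the following conditions.

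- $c_2(H_0)\le2$ and $c_3(H_0)\le2$.
- $c_4(H_0)\le2$ for odd $q$, and $c_4(H_0)\le3$ for even $q$.
- $c_a(H_0)\le3$ for $a\ge5$, with no three isomorphic factors of prime order.

We use the following remark. Suppose that $N$ is a quotient of a product of cyclic groups permuted by $H$, and that the $3$-elements of $H$ generate a subgroup transitive on them. Then $c_2(N)\le1$ and $c_3(N)\le1$, because $3$-elements centralise all chief factors of order $2$ or $3$.

By [Kl] (see also [BHR, Table 8.50]), there are eight possibilities for $H_0$. Below, $\epsilon=\pm1$. In each case, the required conditions follow from the stated structure, from (5), and from the remark.

1. *$H_0$ has a nonabelian simple normal subgroup of index at most $4$.*

2. *The parabolic subgroup $P_2$.* Here $Q/Q'$ is irreducible. There are three components of type $\mathrm{SL}_2(q)$, permuted cyclically, with a cyclic group above them. For $q=3$, their three factors of order $4$ form a single chief factor.

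3. *The parabolic subgroup $P_{1,3,4}$.* Here $Q/Q'$ is a sum of three irreducible modules of order $q^2$, and there is one component $\mathrm{SL}_2(q)$. Above it is a quotient of $C_{q-1}^3$, whose coordinates are permuted cyclically. This action is non-scalar modulo every $r\mid q-1$.

4. *Type $\mathrm O_4^+(q)\wr S_2$.* There are four components of type $\mathrm{SL}_2(q)$, permuted by $H$ as $A_4$ or $S_4$. For $q=3$, their four factors of order $4$ form a single chief factor. Above the components are a group of order $(2,q-1)$ and one chief factor of order $4$.

5. *Type $\mathrm{GL}_3^\epsilon(q)\times\mathrm{GL}_1^\epsilon(q)$.* Here $H_0=E.T.2$, where $E$ is a component of type $\mathrm{SL}_3^\epsilon(q)$ and $T$ is a quotient of $C_{q-\epsilon}^2$. Triality acts on the underlying rank two lattice as a rotation of order $3$, so $c_2(T)=0$. If $E$ has type $\mathrm{SU}_3(2)$, then $H_0$ induces diagonal automorphisms on it, so $c_2(E)=0$.

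6. *Type $\mathrm O_2^\epsilon(q)\wr S_4$.* Here $H_0=T.W(D_4)$, where $T$ is a quotient of $\Lambda/(q-\epsilon)\Lambda$ and $\Lambda$ is the $D_4$ root lattice. The module $\Lambda/r\Lambda$ is irreducible for odd $r$. For $r=2$ it has two composition factors of order $4$ under $W(D_4).3$. Under the same group, $W(D_4)=2^{1+4}.S_3$ has Frattini centre and further chief factors of orders $16$, $3$ and $2$.

7. *Type $\mathrm O_2^-(q^2)\times\mathrm O_2^-(q^2)$.* Here $H_0=T.(C_4\circ Q_8)$, where $T$ is abelian of odd order and rank $2$. Triality acts irreducibly on the central quotient $C_2^2$ of $C_4\circ Q_8$.

8. *$H_0=2^{3+6}{:}\mathrm L_3(2)$.* The normal $2$-subgroup has three $H_0$-chief factors, each of order $8$.

So (B) holds in all these cases. This completes the proof of Proposition 4.1, and with it the proofs of Theorem 1, Corollary 2 and Theorem 3. ∎
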